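\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\id}{{\rm id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\step}[2]{\par\medskip\noindent\underline{{\em Step #1} (#2):}\par\nopagebreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[Antiperiodic sets of least noise sensitivity]
{Antiperiodic sets of least noise sensitivity:\\ periodic rearrangement and a conjecture of Khot and Moshkovitz}
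\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the subsets of $\R^n$ which are mapped onto their complement by every unit coordinate translation and by the reflection through the origin. A conjecture of Khot and Moshkovitz, as formulated by Heilman, asserts that the periodic half-space $\{\sin\pi(x_1+\dots+x_n)>0\}$ has the least Gaussian noise sensitivity among them. We show that this is false for every $n\geq6$ and every correlation in $(0,1)$, although it is true up to a factor $1-10^{-6}$. We then determine the minimum as $n\to\infty$, uniformly in the correlation, as well as the least Gaussian perimeter. Both are asymptotically attained by an explicit set with curved boundary. For the uniform measure on the torus, instead, periodic half-spaces are the only minimizers, in all dimensions and at all noise levels.

The proofs adapt the method of [Csat\'o and Mas, {\em Strict rearrangement inequalities: nonexpansivity and periodic Gagliardo seminorms}, 2024], in which a Gaussian kernel is periodized and one-dimensional sections are rearranged on the circle.
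\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The noise sensitivity of antiperiodic sets}

This paper is about a Gaussian isoperimetric problem with a periodicity constraint. A function $f$ on $\R^n$ will be called {\em antiperiodic} if $f(x+e_i)=-f(x)$ for a.e.\ $x$ and all $i=1,\dots,n$. We denote by $\A_n$ the class of measurable antiperiodic functions with values in $\{-1,1\}$, and we identify $f\in\A_n$ with the set $\{f=1\}$. Given $\sigma>0$ and $0\leq\rho<1$, let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent centered Gaussian pairs with $\E X_i^2=\E Y_i^2=\sigma^2$ and $\E X_iY_i=\rho\sigma^2$. The {\em noise sensitivity} and the {\em Gaussian perimeter} of $f$ are
$$
 N_\rho(f):=\Prob\big(f(X)\neq f(Y)\big),\qquad
 \Per(f):=\int_{\partial^*\{f=1\}}d\mathcal H^{n-1}\,\gamma_n ,
$$
where $\gamma_n$ is the density of $X$. We put $\Per(f)=+\infty$ if $\{f=1\}$ is not of locally finite perimeter. Throughout the paper,
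$$
 \delta:=2\sigma^2(1-\rho)=\E(Y_i-X_i)^2 .
$$

Let $\sq(x):=\operatorname{sign}(\sin\pi x)$ be the square wave. Every odd increasing diffeomorphism $\psi$ of $\R$ with $\psi(x+1)=\psi(x)+1$ gives an odd element of $\A_n$, namely
\begin{equation}\label{eq:fpsi}
 f_\psi(x):=\sq\big(\psi(x_1)+\dots+\psi(x_n)\big).
\end{equation}
The choice $\psi=\id$ is the {\em periodic half-space}. We use the same name for all the functions $\sq(\epsilon\cdot x+c)$ with $\epsilon\in\{-1,1\}^n$ and $c\in\R$.

Without any periodicity, Borell \cite{Borell} proved that half-spaces have the least noise sensitivity among sets of given Gaussian measure. Odd antiperiodic sets appear in the candidate hard instance of unique games proposed by Khot and Moshkovitz \cite{KM}, whose analysis led them to ask for a periodic counterpart of that theorem. In the form given by Heilman \cite[Conjectures 1.8 and 1.9]{Heilman}, their conjecture and its endpoint case $\rho\uparrow1$ state that, for $\sigma=1$,
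\begin{equation}\label{eq:conj}
 N_\rho(f)\geq N_\rho(f_{\id})\quad\text{and}\quad \Per(f)\geq\Per(f_{\id})\qquad\text{for all odd }f\in\A_n .
\end{equation}
(The first inequality is written in \cite{Heilman} for the noise stability $\Prob(f(X)=f(Y)=1)$, which equals $(1-N_\rho(f))/2$ when $f$ is odd.) Heilman \cite[Theorem 1.10]{Heilman} proved the second inequality up to a factor $1-6\cdot10^{-9}$, and deduced from it a weak form of the first one \cite[Corollary 1.11]{Heilman}. We are not aware of further progress on \eqref{eq:conj}.

The perimeter is easier to handle for the following reason. A line in a coordinate direction crosses the boundary at least once in each period. This bounds from below the integral of the modulus of each component of the normal vector, and the Cauchy--Schwarz inequality combines the $n$ bounds. For $\rho<1$ there is no normal vector to work with. Moreover, the law of $X$ modulo $\Z^n$ has density $\theta(x_1)\cdots\theta(x_n)$, where
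$$
 \theta(x):=\sum_{k\in\Z}\gamma_1(x+k).
$$
For $\sigma=1$ we have $|\theta-1|<6\cdot10^{-9}$, but the product is far from $1$ when $n$ is large. Hence one cannot replace the Gaussian measure by the uniform one.

Our first result says that the first inequality in \eqref{eq:conj} is false, but only by a small relative error which depends neither on $n$ nor on $\rho$.

\begin{theorem}\label{thm:fixed}
Let $\sigma=1$, $n\geq6$, and $0<\rho<1$. Then,
$$
 N_\rho(f)\geq(1-10^{-6})\,N_\rho(f_{\id})\quad\text{for all }f\in\A_n,
$$
and there exists an odd $f\in\A_n$ such that $N_\rho(f)<N_\rho(f_{\id})$.
\end{theorem}

One could still hope that \eqref{eq:conj} becomes true as $n\to\infty$. Our main theorem solves the problem in this limit, and shows that it does not. To state it, set
\begin{equation}\label{eq:D}
 D:=\Big(\int_0^1\frac{dx}{\theta(x)}\Big)^{-1},\qquad \varphi(x):=D\int_0^x\frac{dy}{\theta(y)} .
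\end{equation}
Since $\theta$ is not constant and has mean $1$, we have $D<1$, and $\varphi$ is not affine. Set also
\begin{equation}\label{eq:Psi}
 S(t):=\frac{8}{\pi^2}\sum_{k\geq1\text{ odd}}\frac{e^{-\pi^2k^2t/2}}{k^2},\qquad \Psi(t):=\frac{1-S(t)}2 .
\end{equation}
The function $\Psi$ is strictly increasing and concave, with $\Psi(0)=0$ and $\Psi(+\infty)=1/2$.

\begin{theorem}\label{thm:main}
Let $\sigma>0$. There is a sequence $\varepsilon_n\to0$, depending only on $\sigma$, such that the following holds.
\begin{itemize}
\item[$(i)$] For every $0\leq\rho<1$ and every $f\in\A_n$,
$$
 N_\rho(f)\geq(1-\varepsilon_n)\Psi(Dn\delta)\quad\text{and}\quad\Per(f)\geq(1-\varepsilon_n)\sqrt{Dn}.
$$
\item[$(ii)$] For every $0\leq\rho<1$, the odd function $f_\varphi$ satisfies
$$
 N_\rho(f_\varphi)\leq(1+\varepsilon_n)\Psi(Dn\delta)\quad\text{and}\quad\Per(f_\varphi)\leq(1+\varepsilon_n)\sqrt{Dn}.
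$$
\item[$(iii)$] For every $0\leq\rho<1$, the periodic half-space satisfies
$$
 |N_\rho(f_{\id})-\Psi(n\delta)|\leq\varepsilon_n\Psi(n\delta)\quad\text{and}\quad|\Per(f_{\id})-\sqrt n|\leq\varepsilon_n\sqrt n .
$$
\end{itemize}
\end{theorem}

In particular, the second inequality in \eqref{eq:conj} is false for all large $n$, and the best constant that can be put on its right hand side tends to $\sqrt D$. For $\sigma=1$, expanding $1/\theta$ gives
$$
 1-\sqrt D\approx e^{-4\pi^2}\approx 7.2\cdot10^{-18}.
$$
This number is so small only because of the choice $\sigma=1$. As $\sigma\downarrow0$ (equivalently, as the period grows while the Gaussian is kept fixed), $\theta\to0$ uniformly in $[1/4,3/4]$, and so $D\to0$. Periodic half-spaces then lose by an arbitrarily large factor.

For every $\sigma$, including $\sigma=1$, the optimal sets are very different from the conjectured ones. The next result makes this precise in the range $1-\rho\approx1/n$, where the minimal sensitivity stays away from both $0$ and $1/2$.

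\begin{theorem}\label{thm:structure}
Let $\sigma>0$.
\begin{itemize}
\item[$(i)$] Let $\rho=\rho_n$ be such that $n\delta\to\tau\in(0,+\infty)$, and let $f_n\in\A_n$ satisfy $N_{\rho_n}(f_n)\to\Psi(D\tau)$. Then,
$$
 \sup_{\epsilon\in\{-1,1\}^n,\ c\in\R}\big|\E\, f_n(X)\sq(\epsilon\cdot X+c)\big|\to0\quad\text{as }n\to\infty .
$$
\item[$(ii)$] For every fixed $d\geq1$, we have $\E\, f_\varphi(X)F(AX)\to0$ as $n\to\infty$, uniformly over all linear maps $A:\R^n\to\R^d$ and all measurable $F:\R^d\to[-1,1]$.
\end{itemize}
\end{theorem}

We do not identify the minimizers for a fixed $n$, nor do we decide \eqref{eq:conj} for $n\leq5$. We also make no claim about the complexity of unique games.

\subsection{An exact inequality on the flat torus}

The previous theorems are modelled on the following one, in which the Gaussian measure is replaced by the uniform measure. Here the statement of the conjecture is exactly true, and oddness is not needed. We denote by $g_t$ the density of the centered Gaussian law with covariance $t$ times the identity, in any dimension.

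\begin{theorem}\label{thm:flat}
Let $n\geq1$, $t>0$, and $f\in\A_n$. Then,
\begin{equation}\label{eq:flat}
 \frac12\int_{(0,1)^n}dx\int_{\R^n}dy\,|f(x)-f(y)|\,g_t(x-y)\geq\Psi(nt),
\end{equation}
with equality if and only if $f(x)=\sq(\epsilon\cdot x+c)$ a.e., for some $\epsilon\in\{-1,1\}^n$ and $c\in\R$.

Moreover, for every $0<s<1$, these functions are the only minimizers in $\A_n$ of the periodic Gagliardo seminorm
\begin{equation}\label{eq:gagliardo}
 \int_{(0,1)^n}dx\int_{\R^n}dy\,\frac{|f(x)-f(y)|}{|x-y|^{n+s}} .
\end{equation}
\end{theorem}

A Euclidean analogue of the conjecture is also proved in \cite{Heilman}. As far as we know, only the version for the surface area, which corresponds to $t\downarrow0$, was available.

Our starting point is the method of Csat\'o and Mas \cite{CM}, which develops that of Cabr\'e, Csat\'o, and Mas \cite{CCM}. They write the kernel of a periodic Gagliardo seminorm as a superposition of Gaussians. Each Gaussian factorizes, and its periodized factor is the heat kernel of the circle, which is decreasing on a half period. The strict Riesz inequality on the circle can then be applied to one-dimensional sections.

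In our problem the sections cannot be rearranged in place, since a rearrangement in $x_1$ destroys the antiperiodicity in the other variables. We first move all the noise to a single variable, by the inequality between the arithmetic and geometric means, and only then rearrange. This loses nothing for periodic half-spaces, and it gives Theorem \ref{thm:flat} (Section \ref{sec:flat}) and the lower bound in Theorem \ref{thm:fixed} (Section \ref{sec:fixed}).

To reach the sharp constant $D$, the sections have to be rearranged in the variable $\varphi(x_i)$, that is, with respect to a measure which is not the law of $X_i$. This is done in Section \ref{sec:high}, using that averages of operators acting on different variables almost commute. We have borrowed this device from the theory of quantum mean field systems; see for instance \cite{RW}. The constant $D$ is the classical effective diffusivity in a one-dimensional periodic potential \cite{LJ}, and $\varphi$ is the corresponding harmonic coordinate.

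\section{Some preliminaries on periodic Gaussians and noise}\label{sec:prelim}

We will use two periodizations of the one-dimensional Gaussian,
\begin{equation}\label{eq:theta}
 \theta_t(x):=\sum_{k\in\Z}g_t(x+k)=1+2\sum_{k\geq1}e^{-2\pi^2k^2t}\cos(2\pi kx),\qquad
 G_t(x):=\sum_{k\in\Z}g_t(x+2k).
\end{equation}
Thus $\theta=\theta_{\sigma^2}$. Both functions are smooth, even, and positive. The function $G_t$ is the heat kernel of $\R/2\Z$, and it is strictly decreasing in $(0,1)$; see \cite[Appendix B]{CCM}.

The functions $e^{i\pi k\cdot x}$, where all the components of $k\in\Z^n$ are odd, are an orthonormal basis of the antiperiodic functions for the norm of $L^2((0,1)^n)$. The coefficients of $\sq$ are $2/(i\pi k)$, and $\int_0^1dx\,\sq(x)\sq(x+z)=1-2\operatorname{dist}(z,2\Z)$. Therefore,
\begin{equation}\label{eq:S}
 S(t)=\int_0^1dx\int_\R dz\,\sq(x)\sq(x+z)g_t(z),\qquad \Psi(t)=\int_\R dz\,\operatorname{dist}(z,2\Z)g_t(z).
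\end{equation}
In other words, $\Psi(t)$ is the probability that $\sq(U)\neq\sq(U+Z)$, when $U$ is uniform modulo $1$ and $Z$ is independent of $U$ with density $g_t$. It follows from \eqref{eq:S} that
\begin{equation}\label{eq:small}
 \Psi(t)=(1+o(1))\sqrt{2t/\pi}\quad\text{as }t\downarrow0 .
\end{equation}

We need three known properties of $N_\rho$, valid for every measurable $f:\R^n\to\{-1,1\}$. First, the Hermite expansion shows that $\E f(X)f(Y)=1-2N_\rho(f)$ is a power series in $\rho$ with nonnegative coefficients. Hence,
\begin{equation}\label{eq:mono}
 N_\rho(f)\leq1/2\quad\text{and}\quad\rho\mapsto N_\rho(f)\text{ is nonincreasing.}
\end{equation}
Second, if $k\geq1$ is an integer and $0<k\alpha\leq\pi/2$, then
\begin{equation}\label{eq:subadd}
 N_{\cos k\alpha}(f)\leq k\,N_{\cos\alpha}(f).
\end{equation}
This observation of Kindler and O'Donnell \cite{KO} follows from a union bound along the points $X\cos j\alpha+X'\sin j\alpha$, $0\leq j\leq k$, where $X'$ is an independent copy of $X$. Third, Ledoux's inequality \cite{Ledoux} reads, in our normalization,
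\begin{equation}\label{eq:ledoux}
 N_{\cos\alpha}(f)\leq\sqrt{2/\pi}\,\sigma\alpha\,\Per(f)\quad\text{for }0<\alpha\leq\pi/2 .
\end{equation}
Note that $\sqrt\delta=2\sigma\sin(\alpha/2)$ if $\rho=\cos\alpha$.

Finally, we express the noise through an operator on antiperiodic functions. Let $\HH$ be the Hilbert space of complex antiperiodic functions on $\R$ with
$$
 \la u,v\ra:=\E\, u(X_1)\ov{v(X_1)}=\int_0^1dx\,u(x)\ov{v(x)}\theta(x).
$$
Then $\HH^{\otimes n}$ is the space of antiperiodic functions on $\R^n$, with $\|f\|^2=\E|f(X)|^2$. If $B$ is a bounded operator on $\HH$, we denote by $B_i$ its action on the $i$-th variable, and we put
$$
 \ov B:=\frac1n\sum_{i=1}^nB_i .
$$
The variables $(X_1+Y_1)/2$ and $Y_1-X_1$ are independent, with variances $\sigma^2-\delta/4$ and $\delta$. Since $u(x+z)\ov{v(x)}$ is $1$-periodic in $x$, we get $\E\,u(Y_1)\ov{v(X_1)}=\la Mu,v\ra$, where
\begin{equation}\label{eq:M}
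 Mu(x):=\frac1{\theta(x)}\int_\R dz\,u(x+z)\,\theta_{\sigma^2-\delta/4}(x+z/2)\,g_\delta(z).
\end{equation}
The kernel in \eqref{eq:M} has integral $1$ with respect to $z$, by the semigroup property of Gaussians. The operator $M$ is self-adjoint, and $0\leq M\leq I$ by the Hermite expansion. By independence,
\begin{equation}\label{eq:tensor}
 1-2N_\rho(f)=\la M^{\otimes n}f,f\ra\quad\text{for all }f\in\A_n .
\end{equation}

\section{Antiperiodic sets and periodic rearrangement}\label{sec:flat}

In this section we prove Theorem \ref{thm:flat}. We use the following case of the Riesz rearrangement inequality on the circle. The inequality is due to Baernstein and Taylor \cite{BT} and to Friedberg and Luttinger \cite{FL}, and the case of equality to Burchard and Hajaiej \cite{BH}; see also \cite[Theorems 1.3 and 3.1]{CM}.

\begin{theorem}[\cite{BT,BH,FL}]\label{thm:riesz}
Let $G$ be a bounded, nonnegative, and even function on $\R/2\Z$ which is strictly decreasing in $(0,1)$. Let $E\subset\R/2\Z$ be measurable with $0<|E|<2$, and let $E^*$ be an arc of length $|E|$. Then,
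$$
 \int_Edx\int_Edy\,G(x-y)\leq\int_{E^*}dx\int_{E^*}dy\,G(x-y),
$$
with equality if and only if $E$ is an arc up to a set of measure zero.
\end{theorem}

All the lower bounds in this paper come from the next consequence.

\begin{lemma}\label{lem:1d}
If $u\in\A_1$ and $t>0$, then
$$
 \int_0^1dx\int_\R dz\,u(x)u(x+z)g_t(z)\leq S(t),
$$
with equality if and only if $u$ is a.e.\ equal to a translate of $\sq$.
\end{lemma}

\begin{proof}
By antiperiodicity, $E:=\{u=1\}$ is a subset of $\R/2\Z$ of measure $1$. Since $u=2\chi_E-1$ and $\int_{-1}^1G_t=1$, the left hand side equals
$$
 \frac12\int_{-1}^1dx\int_{-1}^1dy\,u(x)u(y)G_t(x-y)=2\int_Edx\int_Edy\,G_t(x-y)-1 .
$$
We conclude by Theorem \ref{thm:riesz} and \eqref{eq:S}.
\end{proof}

We will also use that {\em a trigonometric polynomial $T$ with constant nonzero modulus has only one frequency}. Indeed, let $k$ and $k'$ be its largest and smallest frequencies in the lexicographic order. Then $k-k'$ appears in $|T|^2$ with a nonzero coefficient, and so $k=k'$.

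\begin{proof}[Proof of Theorem \ref{thm:flat}]
We proceed in three steps.

\step{1}{proof of the inequality}
Write $f=\sum_kc_ke^{i\pi k\cdot x}$. Since $|f(x)-f(y)|=1-f(x)f(y)$, the inequality \eqref{eq:flat} is equivalent to $\sum_k|c_k|^2e^{-\pi^2|k|^2t/2}\leq S(nt)$. By the inequality between the arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\begin{split}
 \sum_k|c_k|^2e^{-\pi^2|k|^2t/2}&\leq\frac1n\sum_{i=1}^n\sum_k|c_k|^2e^{-\pi^2k_i^2nt/2}\\
 &=\frac1n\sum_{i=1}^n\int_{(0,1)^n}dx\int_\R dz\,f(x)f(x+ze_i)g_{nt}(z)\leq S(nt).
\end{split}
\end{equation}
In the last inequality we applied Lemma \ref{lem:1d} to the sections of $f$ in the direction $e_i$, almost all of which belong to $\A_1$.

\step{2}{case of equality}
If $f(x)=\sq(\epsilon\cdot x+c)$, then both inequalities in \eqref{eq:amgm} are equalities. Conversely, assume that both are equalities, and write $x=(x_1,x')$. The first one gives $c_k=0$ unless $|k_1|=\dots=|k_n|$. The second one gives, for a.e.\ $x'$, a number $c(x')$ such that $f(\cdot,x')=\sq(\cdot+c(x'))$ a.e. Hence,
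$$
 \frac2{i\pi}\,e^{i\pi c(x')}=\int_0^1dx_1\,f(x_1,x')e^{-i\pi x_1}=\sum_{k'\in\{-1,1\}^{n-1}}c_{(1,k')}e^{i\pi k'\cdot x'}
$$
for a.e.\ $x'$. The right hand side is a trigonometric polynomial of constant modulus, so it has only one frequency $\epsilon'$. Thus $c(x')=\epsilon'\cdot x'+c$ modulo $2$ for some constant $c$, and $f(x)=\sq(x_1+\epsilon'\cdot x'+c)$ a.e.

\step{3}{the Gagliardo seminorm}
As in \cite[Section 5]{CM}, we use that $|z|^{-n-s}=C_{n,s}\int_0^{+\infty}dt\,t^{-1-s/2}g_t(z)$ with $C_{n,s}>0$. By \eqref{eq:flat}, the seminorm \eqref{eq:gagliardo} is at least $2C_{n,s}\int_0^{+\infty}dt\,t^{-1-s/2}\Psi(nt)$, which is finite by \eqref{eq:small}. This value is attained if and only if \eqref{eq:flat} is an equality for a.e.\ $t$, and Step 2 applies.
\end{proof}

\section{The Gaussian problem in a fixed dimension}\label{sec:fixed}

We now repeat the argument of \eqref{eq:amgm} with the operator $M$ in place of the heat semigroup. Once all the noise acts on one variable, the $n$ factors involving $\theta$ essentially telescope. This is why the error does not grow with $n$.

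\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Recall that $\sigma=1$ and $n\geq6$. The lower bound is proved in Steps 1 and 2, and the counterexample is constructed in Steps 3 and 4.

\step{1}{a pointwise bound on the kernel}
Let $0<\delta\leq1/2$, $c_1:=1.2\cdot10^{-7}$, and $c_2:=2.7\cdot10^{-8}$. We claim that
\begin{equation}\label{eq:kernel}
 \theta_{1-\delta/4}(x+z/2)\geq\sqrt{\theta(x)\theta(x+z)}\;e^{-c_1\delta-c_2z^2}\quad\text{for all }x,z\in\R .
\end{equation}
We use the Fourier series in \eqref{eq:theta} and the values $e^{-2\pi^2}=2.675\ldots\cdot10^{-9}$ and $e^{-7\pi^2/4}=3.15\ldots\cdot10^{-8}$. They give $\theta\geq1-5.4\cdot10^{-9}$ and $(\log\theta)''\leq\theta''/\theta\leq8c_2$. By Taylor's formula,
$$
 \theta(x+z/2)\geq\sqrt{\theta(x)\theta(x+z)}\,e^{-c_2z^2}.
$$
Moreover, $|\theta_{1-\delta/4}-\theta|\leq2\sum_{k\geq1}(e^{-2\pi^2k^2(1-\delta/4)}-e^{-2\pi^2k^2})$. This bound is convex in $\delta$, vanishes at $\delta=0$, and is less than $5.8\cdot10^{-8}$ at $\delta=1/2$. It is therefore at most $1.16\cdot10^{-7}\delta$. Hence $\theta_{1-\delta/4}\geq e^{-c_1\delta}\theta$, and \eqref{eq:kernel} follows.

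\step{2}{proof of the lower bound}
Assume first that $n\delta\leq3$, so that $\delta\leq1/2$. Let $u\in\A_1$. Since the kernel of $M$ has integral $1$,
$$
 1-\la M^nu,u\ra=\int_0^1dx_0\int_{\R^n}dx_1\cdots dx_n\,\big(1-u(x_0)u(x_n)\big)\,\theta(x_0)\prod_{j=1}^n m(x_{j-1},x_j),
$$
where $m(x,y):=\theta_{1-\delta/4}(\frac{x+y}2)\,g_\delta(y-x)/\theta(x)$. The integrand is nonnegative. We insert \eqref{eq:kernel} and use that
$$
 \theta(x_0)\prod_{j=1}^n\sqrt{\frac{\theta(x_j)}{\theta(x_{j-1})}}=\sqrt{\theta(x_0)\theta(x_n)}\geq\min\theta,
 \qquad e^{-c_2z^2}g_\delta(z)\geq e^{-c_2\delta}g_{\delta'}(z),
$$
where $\delta':=\delta/(1+2c_2\delta)$. Integrating in $x_1,\dots,x_{n-1}$ and applying Lemma \ref{lem:1d}, we get
$$
 \frac{1-\la M^nu,u\ra}2\geq(\min\theta)\,e^{-3(c_1+c_2)}\,\Psi(n\delta')\geq(1-5\cdot10^{-7})\Psi(n\delta).
$$
Here we also used that $\Psi(n\delta')\geq\Psi(n\delta)/(1+c_2)$, by concavity.

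The operators $M_1,\dots,M_n$ commute and are nonnegative. By the spectral theorem and the inequality between the means, $M^{\otimes n}=M_1\cdots M_n\leq\frac1n\sum_iM_i^n$. Applying the last estimate to the sections of $f\in\A_n$, we obtain from \eqref{eq:tensor} that
\begin{equation}\label{eq:lowerfixed}
 N_\rho(f)\geq(1-5\cdot10^{-7})\Psi(n\delta)\quad\text{if }n\delta\leq3 .
\end{equation}

On the other hand, $\sum_i(X_i+Y_i)/2$ and $\sum_i(Y_i-X_i)$ are independent, with variances $n(1-\delta/4)\geq3$ and $n\delta$. By \eqref{eq:theta}, the density of the first one modulo $1$ is at most $1+10^{-20}$. Thus $N_\rho(f_{\id})\leq(1+10^{-20})\Psi(n\delta)$, and the lower bound is proved for $n\delta\leq3$.

If $n\delta>3$, then \eqref{eq:mono} and \eqref{eq:lowerfixed} give $N_\rho(f)\geq(1-5\cdot10^{-7})\Psi(3)$. As $S(3)\leq e^{-3\pi^2/2}<4\cdot10^{-7}$, this is at least $(1-10^{-6})/2\geq(1-10^{-6})N_\rho(f_{\id})$.

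\step{3}{a necessary condition for optimality}
Let $q:=\sq*g_{n(1-\rho^2)}$, which is odd and antiperiodic, and write $\Sigma x:=x_1+\dots+x_n$. Then $\E[f_{\id}(Y)\,|\,X]=q(\rho\Sigma X)$. Testing against antiperiodic functions, we see that $V:=M^{\otimes n}f_{\id}$ is given by
\begin{equation}\label{eq:V}
 \theta(x_1)\cdots\theta(x_n)V(x)=\sum_{k\in\Z^n}(-1)^{\Sigma k}\gamma_n(x+k)\,q\big(\rho\Sigma x+\rho\Sigma k\big).
\end{equation}
In particular, $V$ is continuous, odd, and antiperiodic. Define $f:=\operatorname{sign}V$ where $V\neq0$, and $f:=f_{\id}$ elsewhere. This is an odd element of $\A_n$. Since $M^{\otimes n}\geq0$,
$$
 \la M^{\otimes n}f,f\ra-\la M^{\otimes n}f_{\id},f_{\id}\ra\geq2\la V,f-f_{\id}\ra=2\,\E\big[\,|V(X)|-f_{\id}(X)V(X)\big].
$$
The function $f_{\id}$ changes sign across the hyperplane $\Pi:=\{\Sigma x=0\}$. Hence the right hand side is positive, and so $N_\rho(f)<N_\rho(f_{\id})$, unless $V$ vanishes identically on $\Pi$.

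\step{4}{failure of this condition}
Suppose that $V=0$ on $\Pi$, and put $\beta:=1-\rho\in(0,1)$. For $l\in\Z$ we have $(-1)^lq(\rho l)=-q(\beta l)$. Let $k^\Pi$ be the orthogonal projection of $k\in\Z^n$ onto $\Pi$; these projections form a lattice $\Gamma\subset\Pi$. For $x\in\Pi$ we have $|x+k|^2=|x+k^\Pi|^2+(\Sigma k)^2/n$, so \eqref{eq:V} gives
$$
 \sum_{p\in\Gamma}a_p\,e^{-|x+p|^2/2}=0\quad\text{for all }x\in\Pi,\qquad\text{where }a_p:=\sum_{k:\,k^\Pi=p}e^{-(\Sigma k)^2/(2n)}q(\beta\Sigma k).
$$
The coefficients $a_p$ are bounded, so they define a tempered measure on $\Pi$ whose convolution with a Gaussian is zero. Taking Fourier transforms, $a_p=0$ for all $p$. We choose $p=e_1^\Pi$, which is the projection of exactly the vectors $e_1+j(1,\dots,1)$, $j\in\Z$. This gives
\begin{equation}\label{eq:zero}
 q(\beta)+\sum_{j\neq0}e^{-j-j^2n/2}\,q\big((1+jn)\beta\big)=0 .
\end{equation}

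With $t=n(1-\rho^2)$ we have $q'(x)=2G_t(x)-2G_t(1-x)$, which is strictly decreasing in $(0,1)$. Thus $q$ is concave and positive in $(0,1)$, symmetric about $1/2$, and zero at the endpoints. It follows that $|q|$ is a concave nondecreasing function of $\operatorname{dist}(\cdot,\Z)$, and hence it is subadditive. In particular, $|q(l\beta)|\leq|l|\,q(\beta)$ for $l\in\Z$, and \eqref{eq:zero} implies
$$
 1\leq\sum_{j\neq0}|1+jn|\,e^{-j-j^2n/2}.
$$
Each term is decreasing in $n\geq6$. For $n=6$ the sum is $5e^{-2}+7e^{-4}+11e^{-10}+\dots<0.81$. This contradiction completes the proof.
\end{proof}

\section{The Gaussian problem in high dimensions}\label{sec:high}

In this section $\sigma>0$ is arbitrary. In the next three lemmas we assume that $\rho=\rho_n$ satisfies
\begin{equation}\label{eq:regime}
 n\delta\to\tau\in(0,+\infty)\quad\text{as }n\to\infty .
\end{equation}
All the statements remain valid if $n$ runs through a subsequence.

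We will work with four bounded self-adjoint operators on $\HH$. The first two describe the noise. Given $R>0$, they are
$$
 L:=n(I-M),\qquad K:=\min\{L,R\},
$$
where $K$ is defined by the spectral theorem. Both depend on $n$. Since $0\leq M\leq e^{-K/n}$ and these operators commute,
\begin{equation}\label{eq:MK}
 M^{\otimes n}\leq e^{-\ov K},\qquad 0\leq\ov K\leq R .
\end{equation}

The other two describe the flat circle in the variable $\xi=\varphi(x)$. For $u\in\HH$, the function $\widetilde u:=u\circ\varphi^{-1}$ is antiperiodic, and we write $\widetilde u(\xi)=\sum_{k\text{ odd}}c_ke^{i\pi k\xi}$. Let $W$ be the multiplication by $\varphi'/\theta=D/\theta^2$, so that
\begin{equation}\label{eq:W}
 \la Wu,u\ra=\int_0^1d\xi\,|\widetilde u(\xi)|^2=\sum_k|c_k|^2,
\end{equation}
and define $P$ by
\begin{equation}\label{eq:P}
 \la Pu,u\ra:=\int_0^1d\xi\int_\R dz\,\widetilde u(\xi+z)\ov{\widetilde u(\xi)}\,g_{D\tau}(z)=\sum_k|c_k|^2e^{-\pi^2k^2D\tau/2}.
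\end{equation}
Then $0\leq P\leq W\leq C_0$, where $C_0:=\max D/\theta^2$. The function $\varphi$ has been chosen so that, for $u\in\HH\cap H^1_{\rm loc}(\R)$,
\begin{equation}\label{eq:energy}
 \En(u):=\frac\tau2\int_0^1dx\,|u'(x)|^2\theta(x)=\frac{D\tau}2\int_0^1d\xi\,|\widetilde u'(\xi)|^2=\sum_k|c_k|^2\,\frac{\pi^2k^2D\tau}2 .
\end{equation}

The fact that a function takes the values $\pm1$ will be used only through
\begin{equation}\label{eq:two}
 \la\ov Pf,f\ra\leq S(D\tau)\quad\text{and}\quad\|(\ov W-I)f\|\leq\frac{C_0}{\sqrt n}\qquad\text{for all }f\in\A_n .
\end{equation}
The first bound is Lemma \ref{lem:1d}, applied to the sections of $f$ composed with $\varphi^{-1}$. For the second one, note that the variables $D/\theta(X_i)^2$ are independent and have mean $1$ by \eqref{eq:D}. Since $|f|=1$, the quantity $\|(\ov W-I)f\|^2$ is the variance of their average.

In view of \eqref{eq:tensor}, \eqref{eq:MK}, and \eqref{eq:two}, we have to compare $e^{-\ov K}$ with $\ov P$. We begin with a compactness lemma in the spirit of Bourgain, Brezis, and Mironescu \cite{BBM}.

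\begin{lemma}\label{lem:compact}
Let $v_n\in\HH$ be such that $\|v_n\|$ and $\la Lv_n,v_n\ra$ are bounded. Then a subsequence converges in $\HH$ to some $v\in H^1_{\rm loc}(\R)$, and along it $\liminf\la Lv_n,v_n\ra\geq\En(v)$.
\end{lemma}

\begin{proof}
Set $d_n(x,z):=\delta^{-1/2}\big(v_n(x+\sqrt\delta z/2)-v_n(x-\sqrt\delta z/2)\big)$. Then,
\begin{equation}\label{eq:L}
 \la Lv_n,v_n\ra=\frac n2\,\E|v_n(Y_1)-v_n(X_1)|^2=\frac{n\delta}2\int_0^1dx\int_\R dz\,|d_n(x,z)|^2\,\theta_{\sigma^2-\delta/4}(x)g_1(z),
\end{equation}
and $\theta_{\sigma^2-\delta/4}\to\theta>0$ uniformly. If $\widehat v_n(k)$ are the Fourier coefficients of $v_n$, it follows that $\sum_kn(1-e^{-\pi^2k^2\delta/2})|\widehat v_n(k)|^2$ is bounded. By \eqref{eq:regime},
$$
 \limsup_{n\to\infty}\sum_{|k|\geq k_0}|\widehat v_n(k)|^2\leq\frac C{k_0^2}
$$
with $C$ independent of $k_0$. Hence a subsequence of $v_n$ converges in $\HH$ to some $v$.

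Along it, $d_n\to z\,v'(x)$ in the sense of distributions in $\R^2$. By \eqref{eq:L} and antiperiodicity, $d_n$ is bounded in $L^2(J\times\R,\theta(x)g_1(z)\,dx\,dz)$ for every bounded interval $J$. Thus $v'\in L^2_{\rm loc}(\R)$, and the convergence is weak in these spaces. The conclusion follows from \eqref{eq:L} and the weak lower semicontinuity of the norm.
\end{proof}

The next lemma is the comparison in one variable. It is linear in $P$, $W$, and $K$, so it can be averaged over the $n$ variables.

\begin{lemma}\label{lem:tangent}
Let $\Lambda,R>0$. There is a sequence $\eta_n\to0$ such that, for all $0\leq\lambda\leq\Lambda$,
$$
 P\geq e^{-\lambda}\big((1+\lambda)W-K\big)-\Big(\frac{C_0^2e^\Lambda}R+\eta_n\Big)I .
$$
\end{lemma}

\begin{proof}
Put $B_\lambda:=P-e^{-\lambda}(1+\lambda)W$, and note that $\|B_\lambda\|\leq C_0$. By convexity, $e^{-y}\geq e^{-\lambda}(1+\lambda-y)$ for all $y$. Together with \eqref{eq:W}, \eqref{eq:P}, and \eqref{eq:energy}, this gives
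\begin{equation}\label{eq:tangent}
 \la B_\lambda v,v\ra+e^{-\lambda}\En(v)\geq0\quad\text{for all }v\in\HH\cap H^1_{\rm loc}(\R).
\end{equation}
Let $-\eta_n\leq0$ be the infimum of $\la B_\lambda v,v\ra+e^{-\lambda}\la Lv,v\ra$ over all $\lambda\in[0,\Lambda]$ and all $v$ with $\|v\|\leq1$ and $\la Lv,v\ra\leq R$. Then $\eta_n\to0$. Otherwise, Lemma \ref{lem:compact} would produce a limit pair $(\lambda,v)$ which violates \eqref{eq:tangent}.

Now let $\|u\|=1$. Write $u=v+w$, where $v$ is the projection of $u$ onto the spectral subspace $\{L\leq R\}$. Then $\la Lv,v\ra\leq R$ and $\la Ku,u\ra=\la Lv,v\ra+R\|w\|^2$. Also, $|\la B_\lambda u,u\ra-\la B_\lambda v,v\ra|\leq2C_0\|w\|$. Therefore,
\[
 \la B_\lambda u,u\ra+e^{-\lambda}\la Ku,u\ra\geq-\eta_n+e^{-\Lambda}R\|w\|^2-2C_0\|w\|\geq-\eta_n-\frac{C_0^2e^\Lambda}R .\qedhere
\]
\end{proof}

Formally, we would like to take $\lambda=\ov K$ and $\ov W=I$ in the averaged inequality. The following lemma justifies this by localizing in the spectrum of $\ov K$.

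\begin{lemma}\label{lem:meanfield}
For every $\eta>0$ there exists $R_0$ with the following property. If $R\geq R_0$, and $F_n\in\HH^{\otimes n}$ satisfy $\|F_n\|\leq1$ and $\|(\ov W-I)F_n\|\to0$, then
$$
 \liminf_{n\to\infty}\big\la(\ov P-e^{-\ov K})F_n,F_n\big\ra\geq-\eta .
$$
\end{lemma}

\begin{proof}
Choose $\Lambda>0$ with $e^{-\Lambda}\leq\eta/4$, and then $R_0$ with $C_0^2e^\Lambda/R_0\leq\eta/4$. Fix $R\geq R_0$. Take finitely many points $\lambda_j\in[0,R]$ and continuous functions $\chi_j:[0,R]\to[0,1]$, independent of $n$, such that $\sum_j\chi_j^2=1$ and $\chi_j(\lambda)=0$ for $|\lambda-\lambda_j|>\eta/4$. Put $F_{n,j}:=\chi_j(\ov K)F_n$, so that $\sum_j\|F_{n,j}\|^2\leq1$.

Let $B$ be either $P$ or $W$. Operators acting on different variables commute, and so
$$
 \big\|[\ov K,\ov B]\big\|=\Big\|\frac1{n^2}\sum_{i=1}^n[K,B]_i\Big\|\leq\frac{2RC_0}n .
$$
Hence the commutator of $\ov B$ with any fixed polynomial in $\ov K$ tends to zero in norm. Approximating $\chi_j$ uniformly by polynomials in $[0,R]$, we get $\|[\chi_j(\ov K),\ov B]\|\to0$. Consequently,
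\begin{equation}\label{eq:local}
 \la\ov PF_n,F_n\ra=\sum_j\la\ov PF_{n,j},F_{n,j}\ra+o(1)\quad\text{and}\quad\|(\ov W-I)F_{n,j}\|\to0\ \text{ for each }j .
\end{equation}

If $\lambda_j\leq\Lambda$, we apply Lemma \ref{lem:tangent} with $\lambda=\lambda_j$ in each variable and take the average. Using \eqref{eq:local} and $\|(\ov K-\lambda_j)F_{n,j}\|\leq\frac\eta4\|F_{n,j}\|$, we obtain
$$
 \la\ov PF_{n,j},F_{n,j}\ra\geq\Big(e^{-\lambda_j}-\frac\eta2\Big)\|F_{n,j}\|^2-o(1).
$$
This also holds if $\lambda_j>\Lambda$, simply because $\ov P\geq0$. On the other hand,
$$
 \la e^{-\ov K}F_n,F_n\ra=\sum_j\la e^{-\ov K}F_{n,j},F_{n,j}\ra\leq\sum_j\Big(e^{-\lambda_j}+\frac\eta4\Big)\|F_{n,j}\|^2 .
$$
The lemma follows from the last two estimates and \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Steps 1 and 2 deal with the range \eqref{eq:regime}, and the remaining values of $\rho$ are reduced to it afterwards. We let $\psi$ be either $\id$ or $\varphi$, and we write
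$$
 \Phi(x):=\sum_{i=1}^n\psi(x_i),\qquad D_\psi:=\E\,\psi'(X_1)^2=\int_0^1dx\,\psi'(x)^2\theta(x).
$$
Note that $D_{\id}=1$ and $D_\varphi=D$.

\step{1}{lower bound when $n\delta\to\tau$}
Let $f_n\in\A_n$ and $\eta>0$. By \eqref{eq:two}, Lemma \ref{lem:meanfield} applies to $F_n=f_n$. For $R\geq R_0$, it gives together with \eqref{eq:tensor} and \eqref{eq:MK} that
$$
 1-2N_{\rho_n}(f_n)\leq\la e^{-\ov K}f_n,f_n\ra\leq\la\ov Pf_n,f_n\ra+\eta+o(1)\leq S(D\tau)+\eta+o(1).
$$
Since $\eta$ is arbitrary, $\liminf N_{\rho_n}(f_n)\geq\Psi(D\tau)$.

\step{2}{sensitivity of $f_\psi$ when $n\delta\to\tau$}
Let $\Delta:=\psi(Y_1)-\psi(X_1)$. For $k\in\Z$ and $\omega\in\R$,
$$
 \E\,e^{i\pi k\Phi(X)+i\omega(\Phi(Y)-\Phi(X))}=\big(\E\,e^{i\pi k\psi(X_1)+i\omega\Delta}\big)^n .
$$
If $k\neq0$, the base on the right tends to $\E\,e^{i\pi k\psi(X_1)}$. This number has modulus less than $1$, because $\psi(X_1)$ has a density, and so the power tends to $0$. If $k=0$, we use that $\Delta$ is symmetric, $\E\Delta^2=(D_\psi+o(1))\delta$, and $\E\Delta^4=O(\delta^2)$. The power then tends to $e^{-\omega^2D_\psi\tau/2}$.

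Thus $(\Phi(X),\Phi(Y)-\Phi(X))$ converges in law in $(\R/2\Z)\times\R$ to a pair $(U,Z)$ of independent variables, with $U$ uniform and $Z$ of density $g_{D_\psi\tau}$. The boundary of the event $\{\sq(U)\neq\sq(U+Z)\}$ has probability zero. We conclude that $N_{\rho_n}(f_\psi)\to\Psi(D_\psi\tau)$.

\step{3}{perimeter of $f_\psi$}
Let $p_n$ be the density of $\Phi(X)$ modulo $1$. It is the $n$-fold convolution on $\R/\Z$ of the smooth positive density $p_1$. Writing $a:=\min p_1>0$, we have $p_{n+1}-1=(p_n-1)*(p_1-a)$, and hence $\|p_{n+1}-1\|_\infty\leq(1-a)\|p_n-1\|_\infty$. So $p_n\to1$ uniformly. By the Cauchy--Schwarz inequality and the coarea formula,
\begin{equation}\label{eq:per}
\begin{split}
 \Per(f_\psi)^2&\leq\Big(\int_{\{\Phi\in\Z\}}d\mathcal H^{n-1}\frac{\gamma_n}{|\nabla\Phi|}\Big)\Big(\int_{\{\Phi\in\Z\}}d\mathcal H^{n-1}\frac{\gamma_n}{|\nabla\Phi|}\sum_{i=1}^n\psi'(x_i)^2\Big)\\
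 &=p_n(0)\;n\,\E\big[\psi'(X_1)^2\,p_{n-1}(-\psi(X_1))\big]=(1+o(1))D_\psi n .
\end{split}
\end{equation}

\step{4}{uniformity of the upper bounds}
We show that $\limsup N_{\rho_n}(f_\psi)/\Psi(D_\psi n\delta)\leq1$ for every sequence $\rho_n=\cos\alpha_n$ in $[0,1)$. Passing to a subsequence, we may assume that $n\delta$ has a limit in $[0,+\infty]$. If the limit is finite and positive, we use Step 2. If it is infinite, we use that $N_\rho\leq1/2=\Psi(+\infty)$. If it is zero, then $\sigma\alpha_n/\sqrt\delta\to1$, and \eqref{eq:ledoux}, \eqref{eq:per}, and \eqref{eq:small} give
$$
 N_{\rho_n}(f_\psi)\leq(1+o(1))\sqrt{2D_\psi n\delta/\pi}=(1+o(1))\Psi(D_\psi n\delta).
$$

\step{5}{uniformity of the lower bounds}
Let either $f_n\in\A_n$ be arbitrary and $\kappa:=D$, or $f_n:=f_{\id}$ and $\kappa:=1$. By Steps 1 and 2, $\liminf N_{\rho_n}(f_n)\geq\Psi(\kappa\tau)$ whenever \eqref{eq:regime} holds. We show that
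\begin{equation}\label{eq:unif}
 \liminf_{n\to\infty}\frac{N_{\rho_n}(f_n)}{\Psi(\kappa n\delta)}\geq1
\end{equation}
for every sequence $\rho_n=\cos\alpha_n$ in $[0,1)$. As before, only the cases $n\delta\to+\infty$ and $n\delta\to0$ are left.

In the first case, \eqref{eq:mono} gives $\liminf N_{\rho_n}(f_n)\geq\Psi(\kappa\tau)$ for every $\tau>0$, and we let $\tau\uparrow+\infty$. In the second case, fix $\tau>0$ and let $k_n\to\infty$ be the integer part of $\sqrt{\tau/(n\delta)}$. The correlations $\cos(k_n\alpha_n)$ satisfy \eqref{eq:regime}. Hence \eqref{eq:subadd} gives
$$
 N_{\rho_n}(f_n)\geq\big(\Psi(\kappa\tau)-o(1)\big)\sqrt{n\delta/\tau}.
$$
By \eqref{eq:small}, the left hand side of \eqref{eq:unif} is at least $\Psi(\kappa\tau)/\sqrt{2\kappa\tau/\pi}$, which tends to $1$ as $\tau\downarrow0$.

Since the sequences $\rho_n$ and $f_n$ were arbitrary, we have proved all the statements on $N_\rho$. The upper bounds on the perimeter are \eqref{eq:per}. For the lower bounds, fix $n$, combine $N_{\cos\alpha}(f)\geq(1-\varepsilon_n)\Psi(\kappa n\delta)$ with \eqref{eq:ledoux}, divide by $\alpha$, and let $\alpha\downarrow0$ using \eqref{eq:small}.
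\end{proof}

It remains to see that asymptotically optimal sets are uncorrelated with periodic half-spaces.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Both statements are first reduced to a single frequency.

\step{1}{preliminaries}
With the notation of the previous proof, $p_n\leq\max p_1$ for all $n$. Therefore, the Fourier series of $\sq$, evaluated at $\Phi(X)+c$, converges in mean square uniformly in $n$ and $c$. We may thus replace $\sq(\Phi+c)$ by $e^{i\pi m\Phi}$ for a fixed odd integer $m$. In $(i)$ we may also take $\epsilon=(1,\dots,1)$, since coordinate reflections preserve $\A_n$ and $N_\rho$.

\step{2}{proof of $(i)$}
Let $u(x):=e^{i\pi mx}$, $h_n:=u^{\otimes n}$, and $a_n:=\la f_n,h_n\ra$. We must show that $a_n\to0$. Since $|\widetilde u|=1$, Jensen's inequality together with \eqref{eq:W}, \eqref{eq:P}, and \eqref{eq:energy} gives
$$
 b:=\la Pu,u\ra-e^{-\En(u)}>0 .
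$$
Indeed, in case of equality $\widetilde u$ would have at most two frequencies $\pm k$. Having constant modulus, it would have only one, and $\varphi$ would be affine.

Put $b_n:=\la Pu,u\ra-e^{-\la Ku,u\ra}$. Splitting $u$ as in the proof of Lemma \ref{lem:tangent} and using Lemma \ref{lem:compact}, we get
$$
 \liminf_{n\to\infty}\la Ku,u\ra\geq\inf\big\{\En(v)+R\|u-v\|^2:\ v\in\HH\cap H^1_{\rm loc}(\R)\big\}.
$$
The right hand side tends to $\En(u)$ as $R\uparrow+\infty$, by the lower semicontinuity of $\En$ in $\HH$. Given $\eta>0$, we can therefore fix $R\geq R_0$ such that $\liminf b_n\geq b/2$.

Let $Q_n:=\ov P-e^{-\ov K}$. For every bounded self-adjoint $B$, the vectors $(B_i-\la Bu,u\ra)h_n$ are orthogonal, so $\|(\ov B-\la Bu,u\ra)h_n\|\leq\|B\|/\sqrt n$. We apply this to $B=W,P,K$. Since $\la Wu,u\ra=1$ and $y\mapsto e^{-y}$ is $1$-Lipschitz in $[0,+\infty)$, we obtain
$$
 \|(\ov W-I)h_n\|\to0\quad\text{and}\quad\|Q_nh_n-b_nh_n\|\to0 .
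$$
Thus Lemma \ref{lem:meanfield} applies to $F_n:=f_n-a_nh_n$, and it gives
$$
 -\eta-o(1)\leq\la Q_nF_n,F_n\ra=\la Q_nf_n,f_n\ra-b_n|a_n|^2+o(1).
$$
By \eqref{eq:MK}, \eqref{eq:two}, and the hypothesis, $\la Q_nf_n,f_n\ra\leq S(D\tau)-1+2N_{\rho_n}(f_n)\to0$. We conclude that $\limsup|a_n|^2\leq2\eta/b$. Since $b$ does not depend on $\eta$, this proves $(i)$.

\step{3}{proof of $(ii)$}
Now $\psi=\varphi$. Changing $F$, we may assume that $n\geq d$ and that the rows of $A$ are orthonormal, so that $AX$ has density $\gamma_d$. Set
$$
 H(y):=\E\big[e^{i\pi m\Phi(X)}\,\big|\,AX=y\big]\gamma_d(y),\qquad\zeta(\omega):=\E\,e^{i\pi m\varphi(X_1)-i\omega X_1}.
$$
It is enough to prove that $\int_{\R^d}|H|\to0$ uniformly in $A$. The function $\zeta$ is in the Schwartz class. Since $\varphi$ is not affine, $|\zeta|<1$ everywhere, and so $r:=\max|\zeta|<1$.

The Fourier transform of $H$ at $\xi\in\R^d$ is $\prod_{i=1}^n\zeta((A^T\xi)_i)$. At least one component of $A^T\xi$ has modulus at least $|\xi|/\sqrt n$. Hence this product is bounded by $Cr^{n-1}(1+|\xi|/\sqrt n)^{-d-1}$, with $C$ independent of $n$ and $A$. By Fourier inversion,
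$$
 |H|\leq\min\{\gamma_d,\ C'r^{n-1}n^{d/2}\}\quad\text{a.e.\ in }\R^d,
$$
and the integral of the right hand side tends to zero by dominated convergence.
\end{proof}

\end{document}
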